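\documentclass{elsarticle}
\usepackage[width=430pt,height=650pt,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\At}{\mathcal{Z}}
\newcommand{\plog}{\mathrm{plog}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\begin{frontmatter}
\title{Generating decomposable structures with exact frequencies in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a class of decomposable structures with several types of atoms. We study the random generation of a structure of size $n$ in which $k$ distinguished atoms occur exactly $n_1,\dots,n_k$ times. The general algorithms known for this problem have a polynomial cost whose degree grows with $k$, while the general linear-time samplers control the size only.

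We give an exact sampler that runs in expected time $O(n)$, for every $k$ and uniformly in the $n_i$. Atoms may also carry weights. No connectivity, aperiodicity or density assumption is needed. The sampler applies to all context-free specifications, to all labelled specifications built with sequences, sets and cycles, and to unlabelled specifications whose multisets and cycles have bounded cardinality. In the context-free case it reads $H+O(1)$ random bits on average, where $H$ is the entropy of the output.

For context-free classes we also compute, deterministically, weights that achieve given expected frequencies at a fixed size $n$. This takes time polynomial in $\log n$ and in the number of digits required.
\end{abstract}
\end{frontmatter}

\section{Introduction}

A combinatorial class is \emph{decomposable} when it can be built recursively from atoms by unions, products, sequences, sets and cycles. Such a description can be compiled into a uniform random generator, by the recursive method~\cite{FZV} or by the Boltzmann method~\cite{DFLS,FFP}. In applications such as RNA modelling, however, the size is only one of the parameters to be controlled.

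Denise, Ponty and Termier~\cite{DPT} therefore considered a class $C$ with several types of atoms $\At_1,\At_2,\dots$, the first $k$ of which are distinguished. Let $|s|_i$ be the number of atoms $\At_i$ in a structure $s$. Given positive weights $\pi_i$, put $\pi(s)=\prod_i\pi_i^{|s|_i}$. They posed two problems.
\begin{enumerate}
\item \emph{Expected frequencies.} Given $n$ and $\mu_1,\dots,\mu_k$, find weights such that a structure of size $n$, drawn with probability proportional to $\pi(s)$, has $\EE|s|_i=n\mu_i$. Then draw such a structure.
\item \emph{Exact frequencies.} Given $n$ and $n_1,\dots,n_k$, draw a uniform structure of size $n$ with $|s|_i=n_i$ for all $i\le k$.
\end{enumerate}
For the first problem they obtain weights from asymptotic formulas or from a heuristic, and sample in $O(n\log n)$ arithmetic operations after a quasi-linear preprocessing. For the second, with $r=n-\sum n_i$, they need $O(r^2\prod n_i^2)$ operations of preprocessing, or $O(r\prod n_i)$ for regular languages. A general structure then costs $O(nk\log n)$ operations.

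For exact frequencies, Bodini and Ponty~\cite{BoPo} reached $O(n^{1+k/2})$ by Boltzmann rejection, under connectivity hypotheses and with an approximate size. Linear or quasi-linear algorithms exist for regular languages on two letters~\cite{BMR} and for some particular families~\cite{BS}. Multitype branching forests with prescribed type counts are sampled by rejection in~\cite{Ang}. Bendkowski, Bodini and Dovgal~\cite{BBD} compute weights by convex optimisation in the Boltzmann model, where the size is random.

Much more is known when only the size is fixed. Linear time has been achieved for regular languages~\cite{BG}, simple varieties of trees~\cite{Dev}, irreducible context-free classes~\cite{Spo}, subcritical enriched trees~\cite{PRS} and P\'olya trees~\cite{Stu}. The closest result to ours is that of Bodini and Durand~\cite{BD1}. They sample every context-free class at an exact size in linear time, with $H+o(H)$ random bits when the entropy $H$ is of order $n$.

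We treat both problems together. A \emph{request} consists of a size $n$, counts $n_1,\dots,n_k$ with $k\ge0$, and weights $\pi$. Its \emph{target law} is proportional to $\pi(s)$ on the structures that have this size and these counts. We consider three families of specifications. All three allow unions, products and sequences:
\begin{itemize}
\item[(CF)] context-free specifications, which use nothing else;
\item[(L)] labelled specifications with sets and cycles, whose cardinality may be free or restricted by $=c$, $\le c$ or $\ge c$;
\item[(U)] unlabelled specifications with multisets and cycles of bounded cardinality.
\end{itemize}

\begin{Theorem}\label{th:main}
Fix a well-founded specification of type \textup{(CF)}, \textup{(L)} or \textup{(U)}. There is an algorithm which, given a request, either finds that no structure meets it or returns a structure that follows the target law exactly. Its expected running time, preprocessing included, is $O(n)$ uniformly over all requests. In case \textup{(CF)} it reads on average at most $H+O(1)$ random bits, where $H$ is the entropy of the target law.
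\end{Theorem}

Writing the output takes time $\Omega(n)$, and every exact sampler reads at least $H$ bits on average~\cite{KY}. So the time is optimal up to a constant factor, and the number of bits up to an additive constant. The bound on random bits improves on~\cite{BD1} even for $k=0$. We measure time in word operations. The word sampler~\cite{BD2} used in~\cite{BD1} is linear in the finer model of bit operations, about which we make no claim.

\begin{Theorem}\label{th:weights}
Fix a well-founded context-free specification. The following can be computed deterministically, in time polynomial in $\log n$, in $b$ and in the length of the data.
\begin{enumerate}
\item[(a)] The total weight of the structures meeting a request, and the expected number of atoms of each type under its target law, with relative error $2^{-b}$.
\item[(b)] Rationals $\theta_1,\dots,\theta_k$ such that the weights $\pi_i=e^{\theta_i}$ give $\bigl|\EE|s|_i-n\mu_i\bigr|\le2^{-b}$ at size $n$. Here $\mu$ is any rational vector such that $n\mu$ is in the convex hull of the vectors $(|s|_1,\dots,|s|_k)$ with $s$ of size $n$.
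\end{enumerate}
\end{Theorem}

The condition in (b) is necessary for any law on structures of size $n$ to have the frequencies~$\mu$.

As in~\cite{Dev,Ang,BD1}, we first draw a summary of the structure and then fill it in. Our summary records how often each rule is used. It is an integer point of a polytope of bounded dimension, and its law is nearly log-concave. We sample it with tools from integer programming, so no singularity analysis is needed. This is why reducible specifications and extreme frequencies require no separate treatment.

Section~\ref{sec:spec} introduces these summaries and the geometric tools. Section~\ref{sec:expected} proves Theorem~\ref{th:weights}, and Section~\ref{sec:exact} proves Theorem~\ref{th:main}.

\section{Combinatorial specifications and profiles}\label{sec:spec}

\subsection{Conventions}

We use a random access machine with words of $\Theta(\log n)$ bits, where $n\ge2$. An arithmetic operation on words costs one unit, and so does reading up to one word of fair random bits. Implied constants depend on the specification, and $\plog$ stands for $(\log n)^{O(1)}$. Each weight, or its logarithm, is a rational number; in Theorem~\ref{th:main} it has $\plog$ bits. Very large or small quantities are represented by their logarithms. A real number is \emph{available} if, for every $b$, it can be computed within $2^{-b}$ in time $(b+\log n)^{O(1)}$.

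We shall use the interval algorithm of Han and Hoshi~\cite{HH} in the following form.

\begin{Lemma}\label{lem:interval}
A law on $n^{O(1)}$ ordered points whose distribution function is available can be sampled exactly in expected time $\plog$. The mean number of bits read exceeds its entropy by $O(1)$.
\end{Lemma}

\begin{proof}
Let $U$ be uniform in $[0,1)$. At stage $t$, read the $t$-th bit of $U$. Locate $U$ by binary search among the values of the distribution function, computed within $2^{-t}$. If a comparison is inconclusive, go to the next stage.

The stage succeeds if $U$ is at distance at least $4\cdot2^{-t}$ from both ends of its interval. Given that this interval has length $p$, failure has probability at most $8\cdot2^{-t}/p$. So the mean number of stages is at most $\log_2(1/p)+O(1)$. Unconditionally, failure has probability $n^{O(1)}2^{-t}$, which bounds the time.
\end{proof}

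We also use \emph{rare coins}. Suppose that $\beta\le n^{-K}$ can be computed to $b$ bits in time $n^Kb^{O(1)}$. Then a coin of bias $\beta$ costs $\plog$ on average: toss a coin of bias $n^{-K}$ and, only if it shows heads, one of bias $\beta n^K$.

We leave family (U) aside until Section~\ref{sec:polya}. After introducing auxiliary classes and discarding useless ones, each class $X$ has one of four forms:
\begin{itemize}
\item an atom $\At_i$, with weight $w_X=\pi_i$;
\item a union $A+B$, with $w_X=1$;
\item a product $A_1\times\dots\times A_c$ with $c\ge0$ and a positive rational weight $w_X$;
\item a \emph{variadic} class $\psi(A)$, with $w_X=1$, where $\psi(x)=\sum_{j\ge c}\psi_jx^j$, $c\ge1$, and $\psi_j=1/j!$ for sets or $\psi_j=1/j$ for cycles.
\end{itemize}
Sequences are written as $X=1+A\times X$. Labelled sets and cycles of cardinality exactly $c$ are products of weight $1/c!$ and $1/c$. All other products have weight $1$.

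The weight of a plane derivation tree is the product of the $w_X$ over its nodes, times $\psi_j$ for each variadic node with $j$ children. In case (CF), structures are derivation trees; these are the words if the grammar is unambiguous. In case (L), the labelled derivation trees of a structure $s$ have total weight $\pi(s)$. It is therefore enough to draw a tree in proportion to its weight and to label its atoms by a uniform permutation.

\emph{Well-founded} means that there are finitely many trees of each size, and that the arguments of sequences, sets and cycles contain no structure of size $0$. Two nested nodes cannot then have the same class and the same size, since they could be pumped. So chains of nodes of equal size are bounded, as are subtrees of size $0$. Hence a tree of size $n$ has at most $\kappa n$ nodes, for a constant $\kappa$.

\subsection{Generation from a profile}

The \emph{profile} $m\in\mathbb N^d$ of an ordered forest has the following coordinates. For a union $X$, it records the numbers $u_X,v_X$ of nodes that use each alternative, and we put $N_X=u_X+v_X$. For any other class, it records the number $N_X$ of nodes. For a variadic class it also records $E_X=M_X-cN_X$, where $M_X$ is the total number of children of these nodes.

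Let $e_{XY}$ be the number of nodes of class $Y$ with a parent of class $X$. This is a linear form in $m$ with nonnegative coefficients. Let $e_{0Y}$ be the number of roots of class $Y$. Call $m$ \emph{balanced} if $N_Y=e_{0Y}+\sum_Xe_{XY}$ for all $Y$, and $E_X=0$ whenever $N_X=0$. Put
\[
\tau(m)=\sum_f\ \prod_{Y:\,N_Y>0}e_{f(Y)Y},\qquad a_X(N,M)=[x^M]\,\psi(x)^N .
\]
The sum is over the maps $f$ from $\{Y:N_Y>0\}$ to $\{Y:N_Y>0\}\cup\{0\}$ whose iteration leads every class to $0$.

The next formula is a form of the known enumeration of multitype trees by degrees~\cite{BM,CL}. We prove it with a variant of Pr\"ufer's code, which also gives an algorithm.

\begin{Lemma}\label{lem:profile}
Fix the sequence of the classes of the roots, and let $m$ be balanced. The forests with profile $m$ have total weight
\begin{equation}\label{eq:W}
W(m)=\frac{\tau(m)}{\prod_{N_Y>0}N_Y}\ \prod_{X\text{ union}}\binom{u_X+v_X}{u_X}\prod_{X\text{ variadic}}a_X(N_X,M_X)\ \prod_Xw_X^{N_X}.
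\end{equation}
Given $m$ and the multiset of arities of each variadic class, a uniform forest can be drawn in expected time $O(\text{number of nodes})+d^{O(d)}\plog$. In the weighted model conditioned on $m$, these multisets are independent. Each is that of a tuple $(j_1,\dots,j_{N_X})$ with sum $M_X$, drawn in proportion to $\prod_i\psi_{j_i}$.
\end{Lemma}

\begin{proof}
Fix the arities and make the nodes distinguishable. Give each node one \emph{slot} for each of its children, and add one slot for each root. There are $N_Y$ slots of class $Y$. An \emph{assembly} is a class-preserving bijection from nodes to slots that creates no cycle.

A \emph{code} is an ordering of the slots of each class. Let $f(Y)$ be the class of the owner of the last slot of class $Y$, or $0$ if this is a root slot. The code is \emph{good} if iterating $f$ always leads to $0$. There are $\tau(m)\prod(N_Y-1)!$ good codes.

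To decode, put the nodes without slots in a queue, in a fixed order. Repeatedly remove a node and place it in the first vacant slot of its class. When the last vacant slot of a node is filled, append that node to the queue.

Suppose that the queue empties while a set $R\ne\varnothing$ of nodes is unplaced. Each node of $R$ owns a vacant slot, and there are $|R|$ vacant slots in all. So every vacant slot is owned by a node of $R$. If $R$ meets the class $Y$, the last slot of class $Y$ is vacant, so $f(Y)\ne0$ and $R$ meets $f(Y)$. This is impossible for a good code. A good code therefore places every node, each before its parent, and yields an assembly.

Conversely, given an assembly, run the same queue with each node going to its own slot, and record the order in which the slots are filled. The last node of class $Y$ is placed before the last node of class $f(Y)$, so this code is good. The two maps are mutually inverse.

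Each plane forest comes from the same number of assemblies, namely the product of the factorials of the numbers of identical nodes. Suppose that a variadic class has $h_j$ nodes of arity $j$. The sum of $\prod_j\psi_j^{h_j}/h_j!$ over the possible $(h_j)$ is $a_X(N_X,M_X)/N_X!$. This gives~\eqref{eq:W} and the law of the arities.

To draw a uniform good code, choose $f$ in proportion to its term in $\tau$. Choose the last slots accordingly, and shuffle the other slots. Decoding takes linear time.
\end{proof}

From now on there is one root, of class $C$, unless stated otherwise. A request imposes linear equations on $m$. Cut the range of each coordinate into $\{0\}$ and the intervals $[2^i,2^{i+1})$. This gives $O(\log n)^d$ \emph{boxes}. On a box, a linear form with nonnegative coefficients varies by a factor at most $2$. So $W$ is either zero or positive on all the balanced profiles of a box, and we discard the boxes where it is zero. A \emph{cell} is the set of balanced profiles in a remaining box that meet the request. It is the set of integer points of a polytope.

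On a cell, consider the unions with $u_X,v_X\ge1$ and put $p_X(m)=u_X/(u_X+v_X)$. For $z$ and $m$ in the cell, define
\[
L_z(m)=\sum_XN_X\log w_X-\sum_{X}\bigl(u_X\log p_X(z)+v_X\log(1-p_X(z))\bigr),\qquad \phi(m)=L_m(m),
\]
where $N_X,u_X,v_X$ are those of $m$ and the second sum is over these unions. The function $L_z$ is linear. With $D$ the Kullback--Leibler divergence between Bernoulli laws,
\begin{equation}\label{eq:KL}
L_z(m)-\phi(m)=\sum_X(u_X+v_X)\,D\bigl(p_X(m)\,\|\,p_X(z)\bigr)\ge0 .
\end{equation}
By Stirling's formula, $\log\binom{u+v}{u}$ differs from the corresponding term of $\phi$ by $-\frac12\log\min(u,v)+O(1)$. Hence
\begin{equation}\label{eq:osc}
\log W-\phi-\textstyle\sum_X\log a_X\ \text{ is $O(d\log n)$, and varies by $O(d)$ on a cell.}
\end{equation}

\subsection{Integer points of polytopes}

We rely on two published algorithms. Let a rational polytope in $\mathbb R^d$ be given by inequalities of total length $\ell$. Its integer points can be counted in time $\ell^{d^{O(1)}}$~\cite{Bar,BP}. For fixed $d$, a rational polynomial can be summed over these points in time polynomial in $\ell$, in its degree and in the length of its coefficients~\cite{DHKW}. By bisection, counting also lets us draw a uniform integer point.

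Let $S\ne\varnothing$ be the set of integer points of a polytope in $[0,\kappa n]^d$. For $z\in S$, put $\rho(z)=|\{x\in S:2z-x\in S\}|$. Call $z$ \emph{central} if $\rho(z)\ge2^{-d-1}|S|$. The parity argument below goes back to Doignon~\cite{Doi}. For cutting planes through integer centerpoints, see Basu and Oertel~\cite{BO}.

\begin{Lemma}\label{lem:central}
At least $2^{-d-1}|S|$ points are central, and one can be found with $O(d\log n)$ counts in dimension at most $2d$. A closed half-space that contains a central point contains at least $2^{-d-2}|S|$ points of $S$.
\end{Lemma}

\begin{proof}
The sum $\sum_z\rho(z)$ counts the pairs of points of $S$ that are congruent modulo $2$. It is therefore at least $2^{-d}|S|^2$. Since $\rho\le|S|$, the first claim follows. The sum of $\rho$ over a rectangular region counts the integer points $(z,x)$ of a polytope. So we can bisect, always keeping a half with the larger mean of $\rho$. Finally, a half-space containing $z$ contains one of $x$ and $2z-x$, hence at least $\rho(z)/2$ points of $S$.
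\end{proof}

\begin{Definition}
A function $F>0$ on $S$ has \emph{tangents of defect $\lambda$} if, given $z\in S$, we can compute in time $\plog$ a rational affine function $\ell_z$ such that $\log F\le\ell_z$ on $S$ and $\ell_z(z)\le\log F(z)+\lambda$.
\end{Definition}

By~\eqref{eq:KL}, rounding $L_z$ gives tangents of defect $1$ for $e^\phi$, with $L_z\le\ell_z\le L_z+1$. Without variadic classes, adding a constant gives tangents of defect $O(d)$ for $W$ on each cell, by~\eqref{eq:osc}. Part (b) below is a lattice version of adaptive rejection sampling~\cite{GW}.

\begin{Proposition}\label{prop:lattice}
Let $d$ be fixed. Let $S$ be the disjoint union of $\plog$ sets $S_i$ as above, with descriptions of length $\plog$. Suppose that $F$ has tangents of defect $\lambda$ on each $S_i$.
\begin{enumerate}
\item[(a)] In deterministic time $\plog$ we can find $z\in S$ and $t$ with $\max\log F\le t\le\log F(z)+\lambda$.
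\item[(b)] If $\log F$ is available, we can draw a point exactly in proportion to $F$ in expected time $e^\lambda\plog$.
\end{enumerate}
For variable $d$, the same holds with $(\log n)^{d^{O(1)}}$ in place of $\plog$ throughout.
\end{Proposition}

\begin{proof}
To \emph{cut at $z$} means to remove the half-space $\{\ell_z\le\ell_z(z)\}$ from the current polytope. The removed points satisfy $\log F\le\ell_z(z)$. By Lemma~\ref{lem:central}, no integer point survives $O(2^dd\log n)$ cuts at points that are central at the time of the cut.

(a) Cut each $S_i$ at central points until it is empty. Return the visited point with the largest value $t=\ell_z(z)$.

(b) Take $t$ from (a), and let $J=\lceil\log|S|\rceil$. We maintain sets $S_{ij}$ for $0\le j\le J$, initially equal to $S_i$. The set $S_{iJ}$ never changes. For $j<J$, the set $S_{ij}$ always contains the points of $S_i$ where $\log F>t-j-1$. Thus, for $m\in S_i$,
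\[
\widehat F(m):=\sum_{j:\,m\in S_{ij}}e^{t-j}\ \ge\ F(m).
\]
One round is as follows.
\begin{enumerate}
\item Choose $(i,j)$ in proportion to $e^{-j}|S_{ij}|$, and $z$ uniformly in $S_{ij}$.
\item Return $z$ with probability $F(z)/\widehat F(z)$.
\item Otherwise, if $j<J$, if $\ell_z(z)\le t-j-1$, and if $z$ is central in $S_{ij}$, cut $S_{ij}$ at $z$.
\end{enumerate}
The invariant is preserved. Put $\Omega=\sum F$ and $\widehat\Omega=\sum\widehat F$. Whatever the past, a round returns $m$ with probability $F(m)/\widehat\Omega$. So the output has the right law.

Give the triple $(i,j,z)$ the weight $e^{t-j}$. If $\ell_z(z)>t-j-1$, this weight is less than $e^{\lambda+1}F(z)$. Summing a geometric series in $j$, such triples weigh at most $5e^\lambda\Omega$ in all. The triples with $j=J$ weigh at most $e^t\le e^\lambda\Omega$.

If $\widehat\Omega\le2^{d+5}e^\lambda\Omega$, the round returns a point with probability at least $2^{-d-5}e^{-\lambda}$. Otherwise, the two kinds of triples above have total probability less than $2^{-d-2}$, while $z$ is central with probability at least $2^{-d-1}$. The round then returns or cuts with probability at least $2^{-d-2}$. Each $S_{ij}$ is cut $O(2^dd\log n)$ times at most. This bounds both the expected number of rounds and the size of the polytopes.
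\end{proof}

\section{Generation according to expected frequencies}\label{sec:expected}

In this section the specification is context-free.

\subsection{Computing frequencies from weights}

\begin{Proposition}\label{prop:count}
Let $Q$ be a rational polytope. Consider the sums of $W(m)$ and of $N_X(m)W(m)$ over the balanced profiles in $Q$ that meet a request. We can decide whether they vanish, and compute them with relative error $2^{-b}$, in deterministic time polynomial in $\log n$, in $b$ and in the length of the data.
\end{Proposition}

\begin{proof}
It is enough to treat the intersection $S$ of $Q$ with one cell. We may assume that $S\neq\varnothing$ and, for the second sum, that $N_X\ge1$ on the cell. Put $\Delta=b+K\log n$ with $K$ a large constant.

\emph{Step 1: curvature.} Let $u_X\in[U,2U)$ and $v_X\in[V,2V)$ on the box, and put $\omega_X=(U+V)^3/(UV)$. Taylor's formula gives $D(p'\|p)=(p'-p)^2/(2y(1-y))$ for some $y$ between $p$ and $p'$. For two values of $p_X$ on the box we have $y(1-y)\asymp UV/(U+V)^2$. So~\eqref{eq:KL} becomes
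\begin{equation}\label{eq:curv}
L_z(m)-\phi(m)\ \asymp\ \delta(m,z):=\sum_X\omega_X\bigl(p_X(m)-p_X(z)\bigr)^2 .
\end{equation}

\emph{Step 2: localisation.} Split $S$ into its classes $S'$ modulo $2$. After an affine change of variables, each is the set of integer points of a polytope. Apply Proposition~\ref{prop:lattice}(a) to $e^\phi$; its cost is polynomial in the length of the data. In each nonempty $S'$ we obtain a point $z$ with $\phi(z)\ge\max_{S'}\phi-1$. We also obtain $t$ with $t-1\le\max_S\phi\le t$.

Let $m\in S'$ satisfy $\phi(m)\ge t-\Delta$. The midpoint $y$ of $m$ and $z$ is an integer point, so it lies in $S$ and $\phi(y)\le t$. Since $L_y$ is linear,
\[
(L_y-\phi)(m)+(L_y-\phi)(z)=2\phi(y)-\phi(m)-\phi(z)\le2\Delta+1 .
\]
By~\eqref{eq:curv}, $\delta(m,z)\le2\delta(m,y)+2\delta(z,y)\le K_1\Delta$ for a constant $K_1$.

Choose rationals $\eta_X$ between $\sqrt{K_1\Delta/\omega_X}$ and twice this number. Define
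\[
S''=\bigl\{m\in S':\ \ell_z(m)\ge t-\Delta,\ \ |p_X(m)-p_X(z)|\le\eta_X\text{ for all }X\bigr\}.
\]
After multiplication by $u_X+v_X$, all these conditions are linear. The set $S''$ contains every point of $S'$ with $\phi\ge t-\Delta$. By~\eqref{eq:osc}, the points left out contribute a fraction $n^{O(1)}e^{-\Delta}$ of the sum, which is negligible for large $K$. On $S''$ itself, \eqref{eq:curv} gives $t-O(\Delta)\le\phi\le t$.

\emph{Step 3: summation.} On $S''$, write $W=\tau e^{t+G}$. Then $|G|=O(\Delta)$. The function $G$ is an affine function plus a bounded number of terms $\pm\log\Gamma(s+1)$ and $-\log s$, where $s$ is a linear form with values in some $[U,2U]$, $U\ge1$.

These functions of $s$ are analytic and of modulus $n^{O(1)}$ on the disc $|s-3U/2|\le U$. Their Taylor series at $3U/2$ therefore converge on $[U,2U]$ with ratio $1/2$. The coefficients can be computed in polynomial time from Stirling's series and its derivatives. So a rational polynomial $P$ of degree $O(\Delta)$ approximates $G$ within $e^{-\Delta}$ on $S''$.

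As $|P|=O(\Delta)$ on $S''$, truncating the exponential series at order $O(\Delta)$ approximates $e^P$ with relative error $e^{-\Delta}$. Thus $We^{-t}$ and $N_XWe^{-t}$ are approximated on $S''$, with relative error $O(e^{-\Delta})$, by rational polynomials of degree $O(\Delta^2)$. We sum these by~\cite{DHKW}.
\end{proof}

Theorem~\ref{th:weights}(a) follows, since $|s|_i$ is a sum of coordinates $N_X$.

\begin{Remark}\label{rem:cdf}
The distribution functions of three classical laws are available at arguments $O(n)$. For the fair binomial law on $O(n)$ trials, apply Proposition~\ref{prop:count} to words on two letters. Now take a law proportional to $x^j/j!$ or to $x^j/j$ on $j\ge c$, where the logarithms of $x$ and of the normalising constant are available. This law is unimodal. Bisection finds an interval that contains all the relevant probabilities above $e^{-\Delta}$ and none below $e^{-\Delta-1}$. Step 3 applies to its dyadic pieces.
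\end{Remark}

\subsection{Computing weights from frequencies}

As in the Boltzmann setting of~\cite{BBD}, tuning is a convex problem. Proposition~\ref{prop:count} supplies the oracle needed to solve it at a fixed size.

\begin{proof}[Proof of Theorem~\ref{th:weights}(b)]
Summing over the structures of size $n$, put
\[
\Lambda(\theta)=\log\sum_s\exp\Bigl(\sum_{i\le k}\theta_i(|s|_i-n\mu_i)\Bigr).
\]
The gradient of $\Lambda$ is the vector of errors $\EE|s|_i-n\mu_i$. Its Hessian is a covariance matrix of norm at most $n^2$. The hypothesis on $\mu$ gives $\Lambda\ge0$, and $\Lambda(0)=O(n)$.

Let $\eta=4^{-b}/(Kn^2)$ and $\Lambda_\eta(\theta)=\Lambda(\theta)+\eta\|\theta\|^2/2$. This convex function has its minimum in the ball of radius $\sqrt{2\Lambda(0)/\eta}$. We can evaluate it to any precision in polynomial time. The ellipsoid method~\cite[Section~4.3]{GLS} therefore finds, in polynomial time, a rational $\theta$ with $\Lambda_\eta(\theta)\le\min\Lambda_\eta+\eta$.

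The bound on the Hessian gives $\|\nabla\Lambda_\eta(\theta)\|^2\le2(n^2+1)\eta$. Moreover $\eta\|\theta\|^2\le2(\Lambda(0)+1)$. Hence
\[
\|\nabla\Lambda(\theta)\|\le\sqrt{2(n^2+1)\eta}+\sqrt{2\eta(\Lambda(0)+1)}\le2^{-b}
\]
for $K$ large enough.
\end{proof}

For $b=\plog$ and data of length $\plog$, these weights can be passed to Theorem~\ref{th:main}, with no count prescribed. Each structure then costs $O(n)$.

\section{Generation according to exact frequencies}\label{sec:exact}

We now prove Theorem~\ref{th:main}. A request can be met exactly when some cell is nonempty, which we test by counting. We assume from now on that it can be met.

\subsection{The context-free case}

\emph{Drawing the profile.} Order the integer points of $[0,\kappa n]^d$ lexicographically. An initial segment is a disjoint union of $O(d)$ rectangular regions. By Proposition~\ref{prop:count}, the distribution function of the profile is therefore available. Lemma~\ref{lem:interval} draws $m$ in expected time $\plog$, with $H(m)+O(1)$ bits, where $H(m)$ is the entropy of the profile.

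Given $m$, the tree is uniform among the $T(m)$ trees with that profile. We have $H=H(m)+\EE\log_2T(m)$. It remains to draw the tree in expected time $O(n)$ with $\log_2T(m)+O(1)$ bits.

\emph{Drawing the tree.} We perform the leftmost derivation, keeping the stack of pending classes and the unused part of the profile. Formula~\eqref{eq:W}, without weights and with the stack as roots, counts the ways to finish. A choice occurs only at a union. The probability $p$ of its first alternative is a quotient of two values of~\eqref{eq:W}, in which the binomials cancel up to a factor $u_X/(u_X+v_X)$. So $p$ is a ratio of integers of size $n^{O(1)}$, and is computed in time $O(1)$.

We make these $O(n)$ choices by arithmetic decoding in bounded precision; see~\cite{HH,DS} for related schemes. Let $B$ be the least power of two with $B\ge n^3$, and let $U$ be uniform in $[0,1)$. We maintain an interval $I\ni U$, initially $[0,1)$. It is divided into $A$ equal dyadic \emph{units}, with $B\le A<2B$. One choice is made as follows.
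\begin{enumerate}
\item Give the first $\lfloor pA\rfloor$ units to the first alternative and the last $\lfloor(1-p)A\rfloor$ to the second. At most one unit is left over.
\item Read bits of $U$ until the part containing $U$ is known.
\item If this part belongs to an alternative, choose that alternative. Replace $I$ by the part, and halve the units until there are at least $B$ of them.
\item If it is the leftover unit, choose the first alternative with probability $pA-\lfloor pA\rfloor$. Make this choice and all later ones with fresh bits, at an expected cost of $O(1)$ each.
\end{enumerate}
Given the previous choices, and as long as step 4 has not occurred, $U$ is uniform on $I$. So every choice has exactly the required probability. The bits already read confine $U$ to a dyadic subinterval of $I$ which is a union of units. We store only its position within $I$, in units. All the numbers involved have $O(\log n)$ bits.

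Step 4 occurs with probability $O(n/B)=O(n^{-2})$, and then the whole run costs $O(n\log n)$ on average, in bits and in time. Its contribution is $O(1)$.

Otherwise, the tree $s$ is produced when $U$ lies in a final interval $I_s$. No bit is read once $U$ is known to lie in $I_s$. By the estimate in Lemma~\ref{lem:interval}, the mean number of bits is at most
\[
\sum_s|I_s|\log_2\frac1{|I_s|}+O(1)\le\log_2T(m)+O(1).
\]
The number of halvings is at most $\log_2(1/|I_s|)+O(\log n)$. Since $\log_2T(m)=O(n)$, the expected time is $O(n)$. This proves Theorem~\ref{th:main} in case (CF).

\subsection{Labelled sets and cycles}

The new factors in~\eqref{eq:W} are $a(N,M)=[x^M]\psi(x)^N$, which include the Stirling numbers of both kinds up to factorials. If $E=M-cN$ is $0$, then $a=\psi_c^N$ is log-linear and all arities equal $c$. The other cases are covered by the next proposition.

\begin{Proposition}\label{prop:arity}
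For $1\le N,E\le\kappa n$ and $M=cN+E$, there is a number $\tilde a(N,M)\ge a(N,M)$, with available logarithm and with $\tilde a=O(a)$, such that:
\begin{enumerate}
\item[(a)] on each box, $\tilde a$ has tangents of defect $O(\log\log n)$;
\item[(b)] the multiset of arities in Lemma~\ref{lem:profile} can be drawn in expected time $n^{3/4}\plog$;
\item[(c)] a coin of bias $a/\tilde a$ can be tossed in expected time $n^{3/4}\plog$.
\end{enumerate}
\end{Proposition}

For cycles, $a(N,M)$ need not be log-concave in $M$. We shall see that $Ma(N,M)$ is. This follows from a discrete form of a theorem of Barlow, Marshall and Proschan~\cite{BMP}.

\begin{Lemma}\label{lem:conv}
If two positive sequences $f,g$ on $\mathbb N$ have log-concave partial sums $\bar f,\bar g$, then the partial sums of their convolution $f*g$ are log-concave.
\end{Lemma}

\begin{proof}
Log-concavity of $\bar g$ means that $g_j/\bar g_j$ is nonincreasing. The partial sums of $f*g$ are $f*\bar g$. The ratio $(f*g)_l/(f*\bar g)_l$ is the mean of $g_j/\bar g_j$ when $j$ is drawn in proportion to $f_{l-j}\bar g_j$. It suffices to show that this law increases stochastically with $l$.

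Extend $\bar f$ by zero to negative indices. For $1\le j\le l$, the odds of $[j,\infty)$ against $[0,j)$ are
\[
\frac{\bar g_j+\sum_{i>j}g_i\,\bar f_{l-i}/\bar f_{l-j}}{\sum_{i<j}g_i\,(\bar f_{l-i}/\bar f_{l-j}-1)} .
\]
As $\bar f$ is log-concave, the numerator is nondecreasing in $l$ and the denominator is nonincreasing.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:arity}]
We write $\approx$ for equality up to a factor $\plog$.

\emph{Step 1: a local estimate.} Let $\Psi_N(x)=x\psi'(x)\psi(x)^{N-1}$, so that $[x^M]\Psi_N=(M/N)\,a(N,M)$. For $x>0$ with $\psi(x)<\infty$, let $\xi$ and $\hat\xi$ have laws proportional to $\psi_jx^j$ and $j\psi_jx^j$. Take independent copies and put $\Sigma=\hat\xi+\xi_1+\dots+\xi_{N-1}$. Then
\begin{equation}\label{eq:tilt}
a(N,M)=\frac NM\,\Psi_N(x)\,x^{-M}\,\PP(\Sigma=M).
\end{equation}
The law of $\Sigma$ is log-concave. For sets, each summand is log-concave. For cycles, $x\psi'(x)=x^c/(1-x)$, so the coefficients of $\Psi_N$ are shifted partial sums of a convolution power of $(1/(j+c))_{j\ge0}$. This sequence is decreasing, so Lemma~\ref{lem:conv} applies by induction.

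The mean of $\Sigma$ increases from $cN$ to $\infty$ with $x$. Choose $x$ so that $\EE\Sigma=M$. This value minimises $\Psi_N(x)x^{-M}$. Put $\sigma^2=\operatorname{Var}\Sigma$ and $\hat p=\max_j\PP(\hat\xi=j)$. The following orders of magnitude are read off at the two ends of the range of $x$, and hold in between by continuity.
\begin{itemize}
\item For sets, $\xi-c$ and $\hat\xi-c$ have mean and variance of order $x$. Thus $x\asymp E/N$, $\sigma^2\asymp E$ and $\hat p\asymp(1+x)^{-1/2}$.
\item For cycles, put $y=x/(1-x)$. Then $\hat\xi-c$ is geometric, with mean $y$ and variance $y(1+y)$. The mean and variance of $\xi-c$ have the same orders divided by $\log(2+y)$. Thus $y\le E$, $y\approx E/N$, $\sigma^2\asymp E(1+y)$ and $\hat p=1/(1+y)$.
\end{itemize}
In both cases $\sigma$ is bounded below, $\sigma$ varies by a factor $\plog$ on a box, and
\[
\sigma\hat p\approx\sqrt{\min(N,E)} .
\]
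The numbers $x$ and, for cycles, $1-x$ lie between $n^{-O(1)}$ and $n^{O(1)}$. So $x$ is available by bisection, and so are $\log\psi(x)$, $\log\Psi_N(x)$, $\sigma$ and $\hat p$.

Every probability of a log-concave law on $\mathbb Z$ with variance $\sigma^2$ is $O(1/\sigma)$~\cite{BMM}. For the converse, apply Jensen's inequality to the concave interpolation of $j\mapsto\log\PP(\Sigma=j)$. It shows that $-\log\PP(\Sigma=M)$ is at most the entropy of $\Sigma$, which is at most $\frac12\log(2\pi e(\sigma^2+\frac1{12}))$. Therefore $\PP(\Sigma=M)\asymp1/\sigma$.

Put $p=\PP(\Sigma=M)/\hat p$. By a fixed deterministic rule, choose a rational $\gamma\asymp\sigma\hat p$ small enough that $\gamma p\le1/2$. Define
\[
\tilde a=\frac NM\,\Psi_N(x)\,x^{-M}\,\frac{\hat p}{\gamma}.
\]
By~\eqref{eq:tilt}, $a/\tilde a=\gamma p$, which lies between a positive constant and $1/2$.

\emph{Step 2: tangents.} For fixed $x'$, the function $\log\Psi_N(x')-M\log x'$ is affine in $(N,E)$. Its minimum over $x'$ is attained at $x$, and differs from $\log\tilde a$ by $\log(N/(M\sigma))+O(1)$. This difference varies by $O(\log\log n)$ on a box. To get the tangent at a point, take the affine function given by the $x$ of that point, add a constant and round. This proves (a).

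\emph{Step 3: trials.} A \emph{trial} draws the multiset $\{\xi_1,\dots,\xi_{N-1}\}$ and puts $j_N=M-\sum\xi_i$. It succeeds with probability $\PP(\hat\xi=j_N)/\hat p$, so with overall probability $p$. Given success, the tuple $(\xi_1,\dots,\xi_{N-1},j_N)$ has a law proportional to $j_N\prod_i\psi_{j_i}$. The mean of $j_N$ over the orderings of a multiset is the constant $M/N$. So the resulting multiset has the law required in (b).

We draw the $\xi_i$ together, merging all values above $M$ into one, which makes the trial fail. Run the algorithm of Lemma~\ref{lem:interval} on $N-1$ uniform variables at once, recording only how many lie in each dyadic interval. When the search is inconclusive for an interval, split its count between its two halves by a fair binomial variable. Remark~\ref{rem:cdf} provides the distribution functions.

The variable $\xi-c$ is dominated by a Poisson variable of mean $x$, or by a geometric variable of mean $y$. So $\PP(\xi>J)\le n^{-3}$ for some $J=(1+E/N)\plog$. At depth $t$, an inconclusive interval lies within $O(2^{-t})$ of a value of the distribution function. The expected number of occupied inconclusive intervals is therefore $O(\min(N,J,NM2^{-t}))$. Summing over $t$, a trial costs $\min(N,n/N)\plog$ on average. Since $1/p\le\sqrt N\,\plog$ and
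\[
\sqrt N\,\min(N,n/N)\le n^{3/4},
\]
repeating trials until one succeeds proves (b).

\emph{Step 4: the coin.} Make $T=\lceil K(1+\gamma)\log n\rceil$ trials, and let $Y$ be the number of successes. Toss a coin of bias $\min(1,\gamma Y/T)$. Overall, it shows heads with probability $\gamma p-\varepsilon$. By Chernoff's bound,
\[
0\le\varepsilon\le\gamma\,\PP(Y>T/\gamma)\le\gamma\,n^{-K/6}.
\]
If it shows tails, change the result to heads with probability $\varepsilon/(1-\gamma p+\varepsilon)\le2\varepsilon$. This number can be computed to $b$ bits in time $(nb)^{O(1)}$, by expanding $\psi^N$, and the exponent does not depend on $K$. For large $K$, the correction is therefore a rare coin. The final bias is exactly $\gamma p$, and the cost is bounded as in Step 3. This proves (c).
\end{proof}

Let $\widetilde W$ be obtained from~\eqref{eq:W} by replacing $a_X$ with $\tilde a_X$ whenever $E_X\ge1$. By~\eqref{eq:KL}, \eqref{eq:osc} and Proposition~\ref{prop:arity}(a), it has tangents of defect $O(\log\log n)$ on each cell. The complete algorithm is the following.
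\begin{enumerate}
\item Draw $m$ in proportion to $\widetilde W$, by Proposition~\ref{prop:lattice}(b).
\item Toss the coins of bias $a_X/\tilde a_X$. Return to step 1 unless all show heads.
\item Draw the arities, assemble the tree by Lemma~\ref{lem:profile}, and label its atoms uniformly.
\end{enumerate}
Step 2 accepts with probability bounded below, and the accepted profile has a law proportional to $W$. The expected time is $n^{3/4}\plog+O(n)$. This proves Theorem~\ref{th:main} in case (L).

\begin{Remark}
In cases (CF) and (L), the request was used only as a system of linear constraints on the profile. One may thus also prescribe the number of nodes of any class, for instance the number of blocks of a set partition or of cycles of a permutation.
\end{Remark}

\subsection{Unlabelled multisets and cycles of bounded cardinality}\label{sec:polya}

We now allow \emph{symmetric} classes $X=A^c/G$. Their elements are the orbits of $c$-tuples under a permutation group $G$, which is the symmetric group for multisets and the cyclic group for cycles.

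We expand them by Burnside's lemma, as in P\'olya--Boltzmann samplers~\cite{FFP}. Make a copy $X^{(j)}$ of each class for each \emph{level} $j\ge1$, with the root at level $1$. Unions and products stay at the same level. An atom $\At_i$ of level $j$ has weight $\pi_i^j$ and counts $j$ times in the request. A symmetric class becomes
\[
X^{(j)}=\sum_{g\in G}\frac1{|G|}\prod_{\gamma\text{ cycle of }g}A^{(j|\gamma|)} .
\]
A derivation tree unfolds into a structure in linear time, by copying each child along its cycle. For each orbit, there are exactly $|G|$ pairs made of a tuple in the orbit and an element of $G$ that fixes it. By induction, the trees that unfold into $s$ have total weight $\pi(s)$. So it suffices to sample this weighted specification, which has no variadic class. The difficulty is that its number of classes is unbounded.

Call a substructure a \emph{twin} if it is a child of a symmetric node and has an equal sibling.

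\begin{Lemma}\label{lem:twins}
Let $q$ be the number of classes and $h\ge q+3$. Under any target law, the structure contains $h$ nested twins with probability $O(n)\,(2/3)^{2^{h-q-3}}$.
\end{Lemma}

\begin{proof}
Let $\nu(t)$ be the number of structures with the same class as $t$ and the same number of atoms of each type. Replacing a given substructure by distinct structures of its class yields distinct results. This follows by induction along the path to the root, since at a symmetric node the multisets of children differ.

Let $t_1\supset\dots\supset t_h$ be nested twins. We may replace $t_{i+1}$ and its equal sibling by any unordered pair of the structures counted by $\nu(t_{i+1})$. Hence
\[
\nu(t_i)\ge\tfrac12\,\nu(t_{i+1})\bigl(\nu(t_{i+1})+1\bigr).
\]
Two of the last $q+1$ twins have the same class, say $t_i=D[t_j]$ with $h-q\le i<j$. The context $D$ has positive size, as it contains a sibling of $t_j$. Replacing the pair $(t_i,t_i)$ by $(D[t_i],t_j)$ keeps the atom counts and changes the structure. So $\nu(t_{i-1})\ge2$ and $\nu(t_{i-2})\ge3$. From there, $\nu/2$ is at least squared at each step. Thus $\nu(t_1)\ge R:=(3/2)^{2^{h-q-3}}$.

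From each structure $s$ with such a chain, replacing $t_1$ gives at least $R$ structures of the same weight that meet the request. From any of them, $s$ is recovered by overwriting some node with one of its siblings, which can be done in $O(n)$ ways. Double counting bounds the probability by $O(n)/R$.
\end{proof}

Let $c$ be the largest cardinality in the specification. Keep only the levels that are products of at most $h$ integers from $\{2,\dots,c\}$, and delete the alternatives that refer to other levels. Let $\beta$ be the probability that the derivation tree uses an omitted level. Such a tree unfolds into a structure with $h$ nested twins.

The recursive method, with tables indexed by the class, the level, the atom counts and a flag for omitted levels, computes $\beta$ to $b$ bits in time $n^Kb^{O(1)}$. It also samples conditionally on this event in expected time $O(n^K)$. The constant $K$ does not depend on $h$. By Lemma~\ref{lem:twins}, we can take $h=O(\log\log n)$ so that $\beta\le n^{-K}$.

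Toss a rare coin of bias $\beta$. On heads, use the recursive method; this adds $O(1)$ to the expected time. On tails, sample the truncated specification. It has at most $(h+1)^c$ levels, so its profiles have dimension $d=(\log\log n)^{O(1)}$. On each cell, $W$ has tangents of defect $O(d)$. Proposition~\ref{prop:lattice}(b) draws the profile in expected time
\[
(\log n)^{d^{O(1)}}=n^{o(1)} .
\]
Lemma~\ref{lem:profile} and the unfolding then take expected time $O(n)$. Feasibility can be tested on the truncated specification, since every structure has a derivation tree that stays at level $1$. This completes the proof of Theorem~\ref{th:main}.

\section{Conclusion}

For the three families considered, prescribing the exact number of atoms of each type costs no more, up to a constant factor, than writing the structure down. For context-free classes, the number of random bits is also optimal up to an additive constant. For these classes, the heuristic search for weights in~\cite{DPT} is replaced by an algorithm polynomial in $\log n$.

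Two kinds of specifications are not covered. The first consists of unlabelled multisets and cycles of unbounded cardinality, for which the number of relevant levels is too large for our method. The second consists of specifications that use pointing and unpointing for purposes other than encoding labelled sets and cycles, such as increasing trees. The algorithm of~\cite{DPT} does handle the latter, but formula~\eqref{eq:W} does not apply to them. We do not know whether linear time is possible for these two kinds.

Finally, our constants grow quickly with the size of the specification, through the cost of counting integer points. We make no claim about practical performance.

\end{document}
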